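\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\og}{og}

\title{Density and fractal property of quantum homomorphism orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the approximate and the commuting operator quantum homomorphism orders of finite graphs have a single gap, $K_1<K_2$, and that each of their other intervals contains every countable partial order. For the exact finite-dimensional order we prove the same for all intervals whose ends are not approximately equivalent, and for some whose ends are. The remaining intervals of that order are left open.

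The main tool is a Sparse Incomparability Lemma for entangled strategies. A second argument replaces it by products with Ramanujan graphs.
\end{abstract}

\section{Introduction}

All graphs in this note are finite, simple and have at least one vertex. Their class is denoted by $\mathscr C$. We write $X\to Y$ when there is a homomorphism from $X=(V_X,E_X)$ to $Y=(V_Y,E_Y)$.

In a quantum homomorphism the image of a vertex is replaced by a measurement. A \emph{strategy} $P$ from $X$ to $Y$ consists of a unital $C^*$-algebra $\mathcal A$, a tracial state $\tau$ on $\mathcal A$, and projections $P_{x,a}\in\mathcal A$ for $x\in V_X$, $a\in V_Y$, such that $\sum_a P_{x,a}=1$ for each $x$. It is a \emph{matrix strategy} if $\mathcal A=M_d(\mathbb C)$ for some $d$. Its \emph{loss} is
$$\loss(P)=\sum_{\{x,y\}\in E_X}\ \sum_{(a,b):\,\{a,b\}\notin E_Y}\tau(P_{x,a}P_{y,b}).$$
The inner sum includes the pairs with $a=b$, and all terms are non-negative. We write
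\begin{itemize}
\item $X\to_q Y$ if some matrix strategy has loss $0$;
\item $X\to_{qa} Y$ if there are matrix strategies of arbitrarily small loss;
\item $X\to_{qc} Y$ if some strategy has loss $0$.
\end{itemize}
These relations say that two entangled players can win the $(X,Y)$-homomorphism game with certainty in finite dimension \cite{MR}, with probability arbitrarily close to one in finite dimension \cite{KPS}, and with certainty in the commuting operator model \cite{PSSTW,OP}, respectively. Clearly
$$X\to Y\implies X\to_q Y\implies X\to_{qa}Y\implies X\to_{qc}Y.$$

For $t\in\{q,qa,qc\}$ the relation $\to_t$ is a quasiorder. We call $(\mathscr C,\to_t)$ a \emph{quantum homomorphism order} and do not distinguish it from its quotient partial order. We write $G<_tH$ if $G\to_tH$ and $H\not\to_tG$, and we put
$$(G,H)_t=\{X : G<_tX<_tH\}.$$
The pair $G<_t H$ is a \emph{gap} if this interval is empty. An order is \emph{universal} if every countable partial order is isomorphic to an induced suborder of it.

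Man\v{c}inska and Roberson \cite{MR} raised the question of which properties of the classical homomorphism order survive in the quantum setting; see also the introduction of \cite{Long}. The classical order is universal \cite{HN}, it is dense above $K_2$ \cite{Welzl}, and it is fractal, meaning that all its non-empty intervals are universal \cite{FHLN}. The first of these properties has recently been carried over.

\begin{thm}[Long \cite{Long}]\label{thm:long}
$(\mathscr C,\to_q)$ is universal.
\end{thm}

We settle the other two in the approximate and in the commuting operator model.

\begin{thm}\label{thm:dense}
For $t\in\{qa,qc\}$ the order $(\mathscr C,\to_t)$ is dense.

That is: up to equivalence, its only gap is $K_1<_tK_2$.
\end{thm}

\begin{thm}\label{thm:main}
For $t\in\{qa,qc\}$ the order $(\mathscr C,\to_t)$ is fractal.

That is: if $G<_tH$ and $H$ is not bipartite, then $(G,H)_t$ is universal. In particular this interval contains a copy of the whole order.
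\end{thm}

For the exact finite-dimensional model our answer is not complete. We prove the following.

\begin{thm}\label{thm:exact}
Let $G<_qH$, where $H$ is not bipartite. The interval $(G,H)_q$ is universal in each of these cases:
\begin{enumerate}
\item[\rm(a)] $H\not\to_{qa}G$;
\item[\rm(b)] $G=K_c$ with $c\ge3$, and every vertex of $H$ lies in a copy of $K_c$.
\end{enumerate}
\end{thm}

By (a), a further gap of $(\mathscr C,\to_q)$ could only come from a game which can be won with probability arbitrarily close to one, but not with certainty. Such games exist \cite{Slofstra,KPS}, and (b) covers some of them. We do not know whether $(\mathscr C,\to_q)$ has a further gap.

Theorem~\ref{thm:long} was proved in \cite{Long} by an indicator construction, and it also follows from Theorem~\ref{thm:exact}. We are not aware of an earlier density theorem for any of the three orders. The usual classical proofs of density rely on the Sparse Incomparability Lemma of Ne\v{s}et\v{r}il and R\"odl \cite{NR}, or on a product with a graph of large odd girth and chromatic number, an idea of Perles and Ne\v{s}et\v{r}il (see \cite{HN}). Both apply the pigeonhole principle to the values of a map, and this step is not available for non-commuting measurements of unbounded dimension. We replace it by an averaging argument in the Hilbert space of the trace.

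Section~\ref{sec:prelim} collects what we need about universal orders and strategies. In Section~\ref{sec:fractal} we prove the quantum Sparse Incomparability Lemma and deduce Theorems~\ref{thm:dense}, \ref{thm:main} and \ref{thm:exact}(a). Section~\ref{sec:second} gives a second proof by expanders, which also yields Theorem~\ref{thm:exact}(b).

\section{Universal orders and quantum homomorphisms}\label{sec:prelim}

\subsection{A universal order of set systems}

Let $\mathcal U$ consist of all non-empty finite families of non-empty finite sets of positive integers. Put $\mathcal S\preceq\mathcal T$ if every $S\in\mathcal S$ contains some $T\in\mathcal T$. The next lemma and its proof are due to Fiala, Hubi\v{c}ka and Long. They appear, in terms of divisibility, in \cite[Section 2]{FHLN}.

\begin{lem}\label{lem:universal}
$(\mathcal U,\preceq)$ is universal.
\end{lem}

\begin{proof}
Let $\sqsubseteq$ be a partial order on a set $Q$ of positive integers, and let $\le$ be the usual order. For $x\in Q$ put
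$$S_x=\{z\in Q: z\le x,\ x\sqsubseteq z\},\qquad \mathcal S_x=\{S_w: w\in Q,\ w\le x,\ w\sqsubseteq x\}.$$
If $\mathcal S_x\preceq\mathcal S_y$, then $S_x\supseteq S_w$ for some $w\sqsubseteq y$. As $w\in S_w$, we get $x\sqsubseteq w\sqsubseteq y$.

Conversely, let $x\sqsubseteq y$ and consider $S_w\in\mathcal S_x$, so that $w\sqsubseteq y$. If $w\le y$, then $S_w\in\mathcal S_y$. If $w>y$, then $S_w\supseteq S_y\in\mathcal S_y$.
\end{proof}

\subsection{Basic properties of strategies}

We write $+$ for the disjoint union, $\times$ for the direct product, and $\og(X)$ for the odd girth of $X$, which is $\infty$ for bipartite graphs. A strategy is \emph{$t$-admissible} if it is a matrix strategy or if $t=qc$. The following facts are standard (compare \cite{MR,Long}), but we need them in all three models.

\begin{lem}\label{lem:basic}
Let $t\in\{q,qa,qc\}$.
\begin{enumerate}
\item[\rm(i)] The relation $\to_t$ is transitive, and $X+X'\to_tY$ if and only if $X\to_tY$ and $X'\to_tY$.
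\item[\rm(ii)] If $t\ne q$ and $X\not\to_tY$, then there is $\delta>0$ such that every $t$-admissible strategy from $X$ to $Y$ has loss at least $\delta$.
\item[\rm(iii)] If $X\to_{qc}Y$, then $\og(Y)\le\og(X)$.
\item[\rm(iv)] If $X$ is connected, $X\to_tY+Z$ and $X\not\to_{qc}Z$, then $X\to_tY$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Strategies $P$ from $X$ to $Y$ and $Q$ from $Y$ to $Z$ compose to the strategy $R_{x,z}=\sum_aP_{x,a}\otimes Q_{a,z}$, taken with the product trace. Its loss is at most $\loss(P)+|E_X|\loss(Q)$. Strategies for $X$ and $X'$ can be placed on the two factors of a tensor product, and then their losses add.

(ii) For $t=qa$ this is the definition. For $t=qc$, let $\mathcal F$ be the universal unital $C^*$-algebra generated by projections $P_{x,a}$ with $\sum_aP_{x,a}=1$. Every strategy induces a tracial state on $\mathcal F$ with the same loss, and every tracial state on $\mathcal F$ gives a strategy. These states form a weak$^*$ compact set on which the loss is continuous, so the infimum of the loss is attained.

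In the remaining parts we use the following observation. Given a strategy of loss $0$, we may factor out the ideal $\{A:\tau(A^*A)=0\}$ and assume that $\tau$ is faithful. Then $P_{x,a}P_{y,b}=0$ whenever $\{x,y\}\in E_X$ and $\{a,b\}\notin E_Y$.

(iii) Let $x_1,\dots,x_m$ be an odd cycle in $X$. Expanding $1=\tau\big(\prod_i\sum_aP_{x_i,a}\big)$, we find $a_1,\dots,a_m$ with $\tau(P_{x_1,a_1}\cdots P_{x_m,a_m})\ne0$. Since $\tau$ is a trace, any two cyclically consecutive factors have a non-zero product. So $a_1,\dots,a_m$ is a closed walk in $Y$.

(iv) For a strategy from $X$ to $Y+Z$ put $R_x=\sum_{z\in V_Z}P_{x,z}$. Suppose first that the loss is $0$ and $\tau$ is faithful. For each edge $\{x,y\}$ we have $R_x(1-R_y)=0=(1-R_x)R_y$, so $R_x=R_y$. By connectivity all $R_x$ equal one projection $R$. If $R\neq0$, then the projections $P_{x,z}$, $z\in V_Z$, in the algebra $R\mathcal AR$ with the trace $\tau/\tau(R)$ show that $X\to_{qc}Z$. Hence $\tau(R_x)=0$ in every strategy of loss $0$. By the compactness used in (ii), $\tau(R_x)$ tends to $0$ along any sequence of strategies whose loss tends to $0$.

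Now fix $a_0\in V_Y$ and add $R_x$ to $P_{x,a_0}$ for every $x$. This turns a strategy to $Y+Z$ into a strategy to $Y$ in the same algebra. The loss grows by at most $\sum_{\{x,y\}\in E_X}(\tau(R_x)+\tau(R_y))$. The claim follows for each of the three values of $t$.
\end{proof}

\subsection{Representing set systems by products}

The next lemma isolates what has to be constructed in order to fill an interval.

\begin{lem}\label{lem:embed}
Let $t\in\{q,qa,qc\}$, let $G\to_tH$, and let $H_0$ be a non-bipartite component of $H$. Let $L_1,L_2,\dots$ be connected non-bipartite graphs. For a finite set $S$ of positive integers put
$$Z_S=H_0\times\prod_{i\in S}L_i,$$
so that $Z_\emptyset=H_0$. Suppose that
\begin{enumerate}
\item[\rm(A)] $Z_S\not\to_tG$ for every $S$, and
\item[\rm(B)] $Z_S\not\to_{qc}L_j$ whenever $j\notin S$.
\end{enumerate}
Then $(G,H)_t$ is universal.
\end{lem}

\begin{proof}
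A product of connected non-bipartite graphs is connected and non-bipartite, so this holds for each $Z_S$. If $T\subseteq S$, then $Z_S\to Z_T$ by a projection. If there is $j\in T\setminus S$, then $Z_T\to L_j$, and (B) gives $Z_S\not\to_{qc}Z_T$.

For $\mathcal T\in\mathcal U$ define
$$\Phi(\mathcal T)=G+\sum_{T\in\mathcal T}Z_T.$$
We claim that for every finite set $S$,
\begin{equation}\label{eq:key}
Z_S\to_t\Phi(\mathcal T)\iff S\supseteq T\text{ for some }T\in\mathcal T.
\end{equation}
The implication from right to left is clear. Suppose that $Z_S\to_t\Phi(\mathcal T)$ and that $S$ contains no member of $\mathcal T$. By Lemma~\ref{lem:basic}(iv) we may discard the summands $Z_T$ one at a time. We arrive at $Z_S\to_tG$, which contradicts (A).

By \eqref{eq:key} and Lemma~\ref{lem:basic}(i), $\Phi(\mathcal S)\to_t\Phi(\mathcal T)$ holds exactly when $\mathcal S\preceq\mathcal T$. Moreover $G\to\Phi(\mathcal T)\to_tH$. The first arrow cannot be reversed in $\to_t$, by (A) and because $\mathcal T\ne\emptyset$. The second cannot be reversed, by \eqref{eq:key} for $S=\emptyset$. Thus $\Phi$ embeds $(\mathcal U,\preceq)$ in $(G,H)_t$, and Lemma~\ref{lem:universal} applies.
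\end{proof}

\section{The fractal property}\label{sec:fractal}

We prove the quantum analogue of the Sparse Incomparability Lemma \cite{NR}. We state it in the form which treats all small targets at once, as in the work of Ne\v{s}et\v{r}il and Zhu \cite{NZ}.

\begin{thm}[Quantum Sparse Incomparability Lemma]\label{thm:sparse}
For every graph $X$ and all integers $k\geq 1$ and $g\ge3$ there is a graph $K$ such that
\begin{itemize}
\item $K\to X$;
\item the girth of $K$ is greater than $g$;
\item for $t\in\{qa,qc\}$ and every graph $Y$ with at most $k$ vertices, $K\to_tY$ if and only if $X\to_tY$.
\end{itemize}
\end{thm}

Let $K$ be a graph on $V_X\times[n]$ such that the first projection is a homomorphism to $X$. We call $K$ \emph{$\varepsilon$-mixing over $X$} if for every edge $\{x,y\}$ of $X$, and all vectors $u_1,\dots,u_n,v_1,\dots,v_n$ of norm at most one in a real Hilbert space,
\begin{equation}\label{eq:mixing}
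\frac1{n^2}\sum_{i,j\in[n]}\langle u_i,v_j\rangle\ \le\ \varepsilon+\sum_{i,j:\,\{(x,i),(y,j)\}\in E_K}|\langle u_i,v_j\rangle|.
\end{equation}
The theorem will follow from two lemmas.

\begin{lem}\label{lem:average}
Let $K$ be $\varepsilon$-mixing over $X$, and let $P$ be a strategy from $K$ to $Y$. Then there is a strategy $Q$ from $X$ to $Y$, with the same algebra and trace, such that
$$\loss(Q)\le\loss(P)+\varepsilon\,|E_X|\,|V_Y|^2.$$
\end{lem}

\begin{proof}
The form $\langle A,B\rangle=\tau(AB)$ on self-adjoint elements is real, symmetric and positive semidefinite. It defines a real Hilbert space in which every projection has norm at most one.

Choose $i(x)\in[n]$ uniformly at random, independently for all $x\in V_X$, and put $Q_{x,a}=P_{(x,i(x)),a}$. Each choice gives a strategy from $X$ to $Y$. Its expected loss is
$$\sum_{\{x,y\}\in E_X}\ \sum_{(a,b):\,\{a,b\}\notin E_Y}\ \frac1{n^2}\sum_{i,j}\big\langle P_{(x,i),a},P_{(y,j),b}\big\rangle.$$
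Apply \eqref{eq:mixing} to each innermost average. The terms $\varepsilon$ contribute at most $\varepsilon|E_X||V_Y|^2$. The other terms add up to $\loss(P)$, because the inner products are non-negative and every edge of $K$ lies over exactly one edge of $X$. Some choice has loss at most the expectation.
\end{proof}

To obtain sparse mixing graphs we use the deletion method of Erd\H{o}s \cite{Erdos} together with Grothendieck's inequality. The latter, with Krivine's bound on the constant \cite{Krivine}, implies that for every real $n\times n$ matrix $M$ and all vectors $u_i,v_j$ of norm at most one in a real Hilbert space,
\begin{equation}\label{eq:groth}
\Big|\sum_{i,j}M_{ij}\langle u_i,v_j\rangle\Big|\le2\max_{r,s\in\{\pm1\}^n}\Big|\sum_{i,j}M_{ij}r_is_j\Big|.
\end{equation}
Its use for comparing cuts with vectors is familiar from \cite{AN}.

\begin{lem}\label{lem:random}
For every graph $X$, every $\varepsilon\in(0,1]$ and every $g\ge3$ there is a graph of girth greater than $g$ which is $\varepsilon$-mixing over $X$.
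\end{lem}

\begin{proof}
Let $n$ be large, and put $m=|V_X|$, $\eta=\varepsilon/4$, $D=n^{1/(2g)}$ and $p=D/n$. For every edge $\{x,y\}$ of $X$ and all $i,j\in[n]$, join $(x,i)$ to $(y,j)$ independently with probability $p$.

The expected number of cycles of length at most $g$ is at most
$$\sum_{l=3}^g(mn)^lp^l\le g\,m^g\sqrt n.$$
So with probability tending to one there are at most $n$ of them.

Let $B$ be the $0$-$1$ matrix which records the edges over a fixed edge $\{x,y\}$. For $r,s\in\{\pm1\}^n$, the sum $\sum_{i,j}(B_{ij}-p)r_is_j$ has independent terms of mean zero and absolute value at most one. Its variance is at most $pn^2=Dn$. By Bernstein's inequality, its absolute value exceeds $\eta Dn$ with probability at most $2\exp(-\eta^2Dn/3)$. There are $4^n|E_X|$ choices of $r$, $s$ and the edge, and $D\to\infty$. So with probability tending to one, none of these sums exceeds $\eta Dn$ in absolute value.

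Fix an outcome with both properties, with $n$ so large that $\eta D\ge1$. Delete an edge from each cycle of length at most $g$, and call the resulting graph $K$. Let $B'$ be what remains of $B$. As at most $n$ edges were deleted,
$$\Big|\sum_{i,j}(B'_{ij}-p)r_is_j\Big|\le\eta Dn+n\le2\eta Dn$$
for all $r,s$. By \eqref{eq:groth}, vectors of norm at most one satisfy
$$p\sum_{i,j}\langle u_i,v_j\rangle\le4\eta Dn+\sum_{i,j}B'_{ij}|\langle u_i,v_j\rangle|.$$
Division by $pn^2=Dn\ge1$ gives \eqref{eq:mixing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Up to isomorphism there are finitely many pairs $(Y,t)$ with $|V_Y|\le k$, $t\in\{qa,qc\}$ and $X\not\to_tY$. Choose $\delta>0$ which serves in Lemma~\ref{lem:basic}(ii) for all of them, and then $\varepsilon\in(0,1]$ with $\varepsilon|E_X|k^2<\delta/2$. Let $K$ be given by Lemma~\ref{lem:random}.

Since $K\to X$, the relation $X\to_tY$ implies $K\to_tY$. Conversely, if $K\to_tY$, then some $t$-admissible strategy from $K$ to $Y$ has loss less than $\delta/2$. Lemma~\ref{lem:average} gives a $t$-admissible strategy from $X$ to $Y$ of loss less than $\delta$. By the choice of $\delta$ we have $X\to_tY$.
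\end{proof}

We use the theorem in the following form.

\begin{cor}\label{cor:test}
Let $g\geq 3$, and let finitely many triples $(X_i,Y_i,t_i)$ be given, with $t_i\in\{qa,qc\}$ and $X_i\not\to_{t_i}Y_i$. Then there is a connected non-bipartite graph $L$ with $\og(L)>g$ such that $X_i\times L\not\to_{t_i}Y_i$ for all $i$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:sparse} gives graphs $F_i\to X_i$ of girth greater than $g$ with $F_i\not\to_{t_i}Y_i$. Take their disjoint union together with an odd cycle of length greater than $g$, and make it connected by adding bridges. This creates no new cycle. The resulting graph $L$ satisfies $F_i\to X_i\times L$ for each $i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:exact}\textup{(a)}]
Let $t\in\{qa,qc\}$, let $G<_tH$, and let $H$ be non-bipartite. We first find a non-bipartite component $H_0$ of $H$ with $H_0\not\to_tG$. If $G$ is bipartite, any non-bipartite component will do, by Lemma~\ref{lem:basic}(iii). Otherwise Lemma~\ref{lem:basic}(i) gives a component with $H_0\not\to_tG$, and it is not bipartite because $G$ has an edge.

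We choose $L_1,L_2,\dots$ in turn, so that after step $m$ the conditions (A) and (B) of Lemma~\ref{lem:embed} hold for all $S\subseteq[m]$ and $j\in[m]$. For $m=0$ this says only that $H_0\not\to_tG$.

In step $m\ge1$ we apply Corollary~\ref{cor:test} to the triples
$$(Z_S,G,t)\quad\text{for }S\subseteq[m-1],\qquad (Z_S,L_j,qc)\quad\text{for }S\subseteq[m-1],\ j\in[m-1]\setminus S,$$
with $g=\max_{S\subseteq[m-1]}\og(Z_S)$, which is finite. Let $L_m$ be the graph obtained. Since $Z_{S\cup\{m\}}=Z_S\times L_m$, both conditions hold for the sets containing $m$. The only other new requirement is that $Z_S\not\to_{qc}L_m$ for $S\subseteq[m-1]$. It follows from $\og(L_m)>g$ and Lemma~\ref{lem:basic}(iii).

Lemma~\ref{lem:embed} now gives Theorem~\ref{thm:main}.

Under the assumptions of Theorem~\ref{thm:exact}(a) we have $G<_{qa}H$, so we can carry out the construction with $t=qa$. Condition (A) for $qa$ implies condition (A) for $q$. As $G\to_qH$, Lemma~\ref{lem:embed} applies with $t=q$.
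\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Theorem~\ref{thm:main}, the upper end of a gap is bipartite. By Lemma~\ref{lem:basic}(iii), every graph below a bipartite graph is bipartite, and hence equivalent to $K_1$ or $K_2$. Finally $K_2\not\to_tK_1$, since every strategy from $K_2$ to $K_1$ has loss $1$.
\end{proof}

\section{Alternative proof by expanders}\label{sec:second}

The graphs $L_m$ can also be taken to be Ramanujan graphs. This avoids the random construction and Grothendieck's inequality. It also bounds the error by a variance, which in some cases forces the error to vanish.

Let $0<\lambda<1$. A regular graph $L$ of positive degree is a \emph{$\lambda$-expander} if its normalized adjacency matrix has norm at most $\lambda$ on the orthogonal complement of the constant vector. Such a graph is connected and non-bipartite. The eigenvalues of a direct product are the products of eigenvalues of the factors, so a product of $\lambda$-expanders is a $\lambda$-expander. For every $\lambda$ there are $\lambda$-expanders of arbitrarily large girth, namely the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} of sufficiently large degree.

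For vectors $u=(u_i)_{i\in V_L}$ in a real Hilbert space, let $\bar u$ be their mean, and let $\sigma(u)^2$ be the mean of $\|u_i-\bar u\|^2$. Applying the definition in each coordinate, and then the Cauchy--Schwarz inequality, we get the usual vector form of the expander mixing lemma:
\begin{equation}\label{eq:eml}
\Big|\frac1{2|E_L|}\sum_{(i,j):\,\{i,j\}\in E_L}\langle u_i,v_j\rangle-\langle\bar u,\bar v\rangle\Big|\le\lambda\,\sigma(u)\,\sigma(v).
\end{equation}

\begin{proof}[Second proof of Theorem~\ref{thm:main}]
Vectors of norm at most one have $\sigma\le1$. So by \eqref{eq:eml}, for a $\lambda$-expander $L$ the graph $X\times L$ is $\lambda$-mixing over $X$. By Lemmas~\ref{lem:basic}(ii) and \ref{lem:average}, the conclusion of Corollary~\ref{cor:test} therefore holds for every $\lambda$-expander $L$ of girth greater than $g$, once $\lambda$ is small enough in terms of the given triples. The rest of the proof is unchanged.
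\end{proof}

The next lemma involves no approximation. Its proof is an equality case of a Hoffman-type eigenvalue bound. Related uniqueness results for vector colourings of products are proved in \cite{GRRSV}.

\begin{lem}\label{lem:rigid}
Let $c\ge3$ and let every vertex of $X$ lie in a copy of $K_c$. Let $L$ be a $\lambda$-expander with $\lambda<1/(c-1)$. If $X\times L\to_qK_c$, then $X\to_qK_c$.
\end{lem}

\begin{proof}
Let $P$ be a matrix strategy from $X\times L$ to $K_c$ of loss $0$. We use the inner product $\langle A,B\rangle=\tau(AB)$ on Hermitian matrices. For $x\in V_X$ and a colour $a$, let $M_{x,a}$ and $\sigma_{x,a}^2$ be the mean and the variance of the family $(P_{(x,i),a})_{i\in V_L}$. As $\sum_a\|P_{(x,i),a}\|^2=1$ for each $i$, we have
\begin{equation}\label{eq:pyth}
\sum_a\big(\|M_{x,a}\|^2+\sigma_{x,a}^2\big)=1.
\end{equation}

Fix a clique $C$ of size $c$ in $X$, and put
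$$N_a=\sum_{x\in C}M_{x,a},\qquad W=\sum_{x\in C}\sum_a\sigma_{x,a}^2.$$
For distinct $x,y\in C$ and adjacent $i,j\in V_L$ we have $\langle P_{(x,i),a},P_{(y,j),a}\rangle=0$. Thus \eqref{eq:eml} gives
$$\langle M_{x,a},M_{y,a}\rangle\le\lambda\,\sigma_{x,a}\sigma_{y,a}\le\tfrac{\lambda}{2}\big(\sigma_{x,a}^2+\sigma_{y,a}^2\big).$$
Summing over all colours and all ordered pairs of distinct vertices of $C$, and using \eqref{eq:pyth}, we obtain
$$\sum_a\|N_a\|^2\le c-W+\lambda(c-1)W.$$
On the other hand $\sum_aN_a$ is $c$ times the identity, which has norm one. There are $c$ colours, so $\sum_a\|N_a\|^2\ge c$ by the Cauchy--Schwarz inequality. Since $\lambda(c-1)<1$, it follows that $W=0$.

Every vertex of $X$ lies in such a clique. Hence $P_{(x,i),a}=M_{x,a}$ for all $x$, $i$ and $a$. As $L$ has an edge, the projections $M_{x,a}$ form a matrix strategy from $X$ to $K_c$ of loss $0$.
\end{proof}

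\begin{proof}[Proof of Theorem~\ref{thm:exact}\textup{(b)}]
Choose a component $H_0$ of $H$ with $H_0\not\to_qK_c$. Each of its vertices lies in a copy of $K_c$, so it is not bipartite. Construct $L_1,L_2,\dots$ as in Section~\ref{sec:fractal}, but use only the triples $(Z_S,L_j,qc)$. By the second proof above, we may take every $L_m$ to be a $(1/c)$-expander. This gives condition (B) of Lemma~\ref{lem:embed}.

For $S\ne\emptyset$ the graph $\prod_{i\in S}L_i$ is a $(1/c)$-expander, so $Z_S\not\to_qK_c$ by Lemma~\ref{lem:rigid}. For $S=\emptyset$ the same holds by the choice of $H_0$. This is condition (A) for $t=q$, and Lemma~\ref{lem:embed} completes the proof.
\end{proof}

\begin{remark}
Case (b) is not contained in case (a). Building on \cite{Slofstra}, Kim, Paulsen and Schafhauser \cite{KPS} found a synchronous game with a perfect strategy in the model $qa$ and none in the model $q$. Harris \cite{Harris} converts every synchronous game to a $3$-colouring game, preserving the existence and non-existence of perfect strategies in both models. So there is a graph $X$ with $X\to_{qa}K_3$ and $X\not\to_qK_3$.

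Let $H$ arise from $X$ by attaching a pendant triangle to each vertex. Any strategy from $X$ to $K_3$ extends to $H$ at no further loss, by shifting the colours cyclically. Thus $K_3<_qH\to_{qa}K_3$. By Theorem~\ref{thm:exact}(b), the graphs which are equivalent to the triangle under $\to_{qa}$ already form a universal order under $\to_q$.
\end{remark}

\section{Concluding remarks}

\noindent
{\bf 1.} The case we leave open is $G<_qH\to_{qa}G$, outside Theorem~\ref{thm:exact}(b). For such pairs the conclusion of Lemma~\ref{lem:basic}(ii) fails for strategies from $H$ to $G$, so the error term in Lemma~\ref{lem:average} cannot be removed by making it small. We also do not know whether Theorem~\ref{thm:sparse} holds for $t=q$.

\medskip\noindent
{\bf 2.} All comparabilities among the graphs $\Phi(\mathcal T)$ are witnessed by ordinary homomorphisms. So if $G\to H$, $H\not\to_{qc}G$ and $H$ is not bipartite, then a single family of graphs between $G$ and $H$ represents a given countable partial order in the classical order and in all three quantum orders at once.

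\medskip\noindent
{\bf 3.} Let $\chi_t(X)$ be the least $c$ with $X\to_tK_c$. Theorem~\ref{thm:sparse} with $k=|V_X|$ shows that every pair of values $(\chi_{qa},\chi_{qc})$ attained by some graph is attained by graphs of arbitrarily large girth.

\medskip\noindent
{\bf 4.} Classical gaps of directed graphs correspond to dualities of oriented trees (see \cite{HN}). It would be interesting to know whether entanglement creates any others. The odd girth, which we used to keep the new graphs strictly below $H$, does not suffice there.

\end{document}
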